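\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rset{\mathbb{R}}
\def\zset{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\calJ{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\sob}[2]{\|#1\|_{\mathcal{W}(#2)}}

\begin{document}

\title[Pileup correction without idle periods]{Minimax estimation of a photon energy spectrum without idle periods or a known pulse shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
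In gamma spectrometry the energy of a photon is the integral of the current pulse that it produces, and overlapping pulses (pileup) distort the measured spectrum. Existing convergence rates for nonparametric pileup correction rely either on exact returns of the signal to zero or on a known pulse shape. We remove both requirements. The pulses are nonnegative random functions of unknown law whose remaining charge decays at exponential rate $\kappa$, and only the charge collected in each of $n$ sampling periods is recorded. For a photon intensity $\lambda$ and an energy density of Sobolev smoothness $\beta$, we prove that the minimax $L^2$ rate above any positive energy threshold is
\[
n^{-\beta/(2\beta+1+2a+2g)+o(1)},\qquad a=\lambda/\kappa .
\]
Here $g=g(a,\beta)$ is explicit. It vanishes for $a\le2$, and for $a>2$ it is a piecewise linear function of $\beta$ with infinitely many pieces. The rate is attained, at every intensity, by an estimator built on a new inversion formula. Its exponent cannot be improved even if the signal is observed in continuous time together with all arrival times.
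\end{abstract}

\maketitle

\noindent\textit{Keywords:} minimax lower bounds; nonlinear inverse problems; nonparametric density estimation; pileup; shot-noise processes

\section{Introduction}\label{sec:intro}

A gamma spectrometer identifies a radioactive source from the distribution of the energies of its photons. Each photon absorbed by the detector releases a charge proportional to its energy, and this charge is collected as a pulse of current. The shape of the pulse changes from one photon to the next, notably with the place of the interaction, and the electronics give it a decaying tail \citep{knoll}. For an active source, a pulse is therefore recorded on top of the tails of the earlier ones, and its own tail is covered by the later ones. This is the \emph{pileup} effect.

The standard model for the current is the shot noise
\begin{equation}\label{eq:W}
W(t)\eqdef\sum_{k}F_k(t-T_k),
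\end{equation}
where the $T_k$ are the points of a Poisson process of intensity $\lambda$ and the $F_k$ are independent copies of a random pulse $F$. The object of interest is the density $m$ of the \emph{energy} $Y\eqdef\int F$.

Two approaches have led to rates of convergence. \citet{mrst} make no assumption on the shape of $F$, but require it to have a finite duration. The signal then splits into idle and busy periods, whose durations and charges are supposed to be measured exactly. Building on work of \citet{bp} and \citet{hp} on the M/G/$\infty$ queue, they obtain the rate $n^{-\beta/(2\beta+1)}$ of direct observations for bounded durations; see \citet{trigano} for the implementation. If the pulses have exponential tails, however small, there is no idle period and this estimator is not defined.

The second approach uses regular samples of $W$ and needs no idle period, but the shape must be known. For $F(t)$ proportional to $Y\rme^{-\kappa t}$, \citet{ilhe} obtain a polynomial rate in uniform norm, with the bandwidth $n^{-1/(2\beta+1+2\lambda/\kappa)}$, and leave lower bounds open. Other deterministic shapes are treated in the literature on L\'evy-driven moving averages \citep{bpw,krsw}. We also mention \citet{mpm}, who recast pileup correction in the presence of Gaussian noise as a decompounding problem in the sense of \citet{bg} and \citet{vgs}. To our knowledge, neither an upper nor a lower bound on the risk is available for pulses which have both an unknown random shape and an infinite tail.

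We determine the minimax exponent of this problem. Apart from positivity, our only assumption on the shape is that the charge remaining after time $t$ is $O(\rme^{-\kappa t})$. The answer depends on $a=\lambda/\kappa$, the mean number of photons per decay time. The spectrum can be recovered at a polynomial rate for every $a$. For $a\le 2$, the problem is as hard as a deconvolution problem with degree of ill-posedness $a$ \citep{fan}. For $a>2$ a second obstruction appears, caused by correlations between the energy and the far tail of the pulse, and the degree becomes $a+g(a,\beta)$ with $g$ given in \eqref{eq:g}. The upper bound uses one sample per unit of time. The lower bound holds when the whole signal is observed, so it applies to every way of processing that signal.

Section~\ref{sec:hyp} sets out the model and defines the exponent. The inversion formula and the estimator are the subject of Section~\ref{sec:inv}, and the upper and lower bounds are stated in Section~\ref{sec:main}. In Section~\ref{sec:error} we analyse the error, prove the upper bound and extend the result to other tails. Section~\ref{sec:disc} gives examples and describes the limits of the result. The longer proofs are in the appendices.

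\section{Notation and assumptions}\label{sec:hyp}

We write $\phi^*(\nu)=\int \phi(y)\rme^{-\rmi\nu y}dy$ and $\sob{\phi}{\beta}^2=\int(1+|\nu|)^{2\beta}|\phi^*(\nu)|^2d\nu$. Let $\lambda_0$, $\kappa$, $\beta$ and $B$ be positive numbers.
\begin{enumerate}
\item[(H1)] $\{T_k\}$ is a Poisson process on $\rset$ with constant intensity $\lambda\in(0,\lambda_0]$.
\item[(H2)] The $F_k$ are independent of $\{T_k\}$, and are independent copies of a measurable nonnegative process $F$ which vanishes on $(-\infty,0)$ and almost surely satisfies
\[
\int_t^\infty F(u)\,du\le B\rme^{-\kappa t}\qquad\text{for all }t\ge0 .
\]
\item[(H3)] $Y=\int F$ has a density $m$ with $\sob{m}{\beta}\le B$.
\end{enumerate}
Let $\Theta$ be the set of pairs formed by an intensity and a law of $F$ which satisfy (H1)--(H3). Both are unknown, and the shape of a pulse may depend on its energy in any way. We estimate the \emph{spectrum} $\mu\eqdef\lambda m$ above a fixed threshold $y_0>0$, and denote by $\|\cdot\|$ the norm of $L^2[y_0,\infty)$. The passage from $\mu$ to $m$ is explained in Remark~\ref{rem:m}.

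The sampling period is taken as the unit of time. The data are the charges
\[
Q_j\eqdef\int_j^{j+1}W(t)\,dt,\qquad j=0,\dots,n-1 .
\]
Since $\lambda$ is arbitrary, one period may contain many photons.

The \emph{trace} of a photon arriving at $T$ is the sequence $f_j=\int_j^{j+1}F(t-T)\,dt$, $j\in\zset$. Let $f^0$ be the trace when $T$ is uniform on $[0,1)$ and independent of $F$, and put $f^t_j\eqdef f^0_{j-t}$ for $t\in\zset$. With $B_1\eqdef B\rme^{\kappa}$,
\begin{equation}\label{eq:trace}
f^t_j=0\ \ (j<t),\qquad \sum_jf^t_j=Y,\qquad\sum_{i\ge j}f^t_i\le B_1\rme^{-\kappa(j-t)}\ \ (j\ge t).
\end{equation}
The sequence $Q=(Q_j)_{j\in\zset}$ is the sum of the traces of all photons. These traces form a Poisson process whose intensity measure $\Pi$ is given by
\[
\int G(f)\,\Pi(df)=\lambda\sum_{t\in\zset}\E[G(f^t)] .
\]

We now define the exponent. Let $a\eqdef\lambda_0/\kappa$. If $a\le2$, put $k=0$ and $g=0$. If $a>2$, put
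\[
q\eqdef\frac{a}{a-2},\qquad\beta_i\eqdef\sum_{j=1}^i(q^j-1)\quad(i\ge0),
\]
let $k\ge1$ be the integer such that $\beta_{k-1}<\beta\le\beta_k$, and put
\begin{equation}\label{eq:g}
g\eqdef k-1+\vartheta,\qquad\vartheta\eqdef\frac{\beta-\beta_{k-1}}{q^k-1}\in(0,1] .
\end{equation}
Thus $\beta\mapsto g(a,\beta)$ interpolates linearly between the points $(\beta_i,i)$. In both cases,
\begin{equation}\label{eq:d}
d=d(a,\beta)\eqdef2\beta+1+2a+2g(a,\beta) .
\end{equation}
For $a>2$, both bounds involve the numbers $\tau_0\eqdef1$ and $\tau_i\eqdef\{1+\vartheta(q-1)\}q^{i-1}$, $1\le i\le k$. Since $q-1=2/(a-2)$ and $1-1/q=2/a$,
\begin{equation}\label{eq:tau}
\sum_{i=1}^k(\tau_i-1)=\beta,\qquad(a-2)(\tau_1-1)=2\vartheta,\qquad a(\tau_i-\tau_{i-1})=2\tau_i\quad(2\le i\le k).
\end{equation}
The second identity reads $a(\tau_1-\tau_0)=2\tau_1-2(1-\vartheta)$. Hence
\begin{equation}\label{eq:tau2}
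a(\tau_i-\tau_{i-1})\le2\tau_i\quad(1\le i\le k),\qquad a(\tau_k-1)=2\beta+2g .
\end{equation}

\section{Inversion formula and estimator}\label{sec:inv}

Let $\theta=(\theta_j)$ be a finitely supported complex sequence with $\re\theta_j\ge0$, and write $\ps{\theta}{f}=\sum_j\theta_jf_j$. Given integers $j_0,\dots,j_p$, not necessarily distinct, define for $I\subset\{0,\dots,p\}$
\[
M_I\eqdef\E\Big[\rme^{-\ps{\theta}{Q}}\prod_{i\in I}Q_{j_i}\Big],\qquad
\Gamma_I\eqdef\int\rme^{-\ps{\theta}{f}}\prod_{i\in I}f_{j_i}\,\Pi(df),
\]
the latter for $I\neq\emptyset$. These quantities are finite by \eqref{eq:trace}. The formula for the Laplace functional of a Poisson process \citep[Chapter~3]{lp} and its derivatives in $\theta$ give
\begin{equation}\label{eq:mom}
M_\emptyset=\exp\int(\rme^{-\ps{\theta}{f}}-1)\,\Pi(df),\qquad
M_I=M_\emptyset\sum_{\pi}\prod_{I'\in\pi}\Gamma_{I'},
\end{equation}
where $\pi$ runs over the partitions of $I$. This is the usual relation between moments and cumulants, whose inverse is
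\begin{equation}\label{eq:cum}
\Gamma_{\{0,\dots,p\}}=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\frac{M_I}{M_\emptyset},
\end{equation}
with $\pi$ running over the partitions of $\{0,\dots,p\}$. The left-hand side involves one pulse at a time, and the right-hand side can be estimated from the data. Derivatives of the logarithm of an empirical transform are a standard tool for L\'evy measures \citep{nr,ilhe}. The difficulty here is to choose $\theta$ and the $j_i$ so that the unknown shape cancels, without making the variance too large.

Fix $\gamma\in(0,1)$. For a bandwidth $h\in(0,1)$, let
\[
\ell\eqdef\kappa^{-1}\log(1/h),\qquad\text{so that}\quad\rme^{-\kappa\ell}=h,\quad\rme^{-\lambda_0\ell}=h^a,
\]
and
\[
b\eqdef\lceil(1+\gamma)\ell\rceil,\qquad s\eqdef\lceil\gamma^2\ell\rceil,\qquad w\eqdef\rme^{\kappa s/2},\qquad N\eqdef\lceil2\beta/\gamma^2\rceil .
\]
For an integer $v\ge b$, consider the linear forms
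\[
H(f)\eqdef\sum_{j=-s}^bf_j,\qquad A(f)\eqdef w\sum_{j=-b}^{-1}f_j,\qquad Z_v(f)\eqdef w\sum_{j=s}^v\rme^{\kappa(j-s)}f_j .
\]
We use the sequences $\theta$ defined by
\begin{equation}\label{eq:theta}
\ps{\theta}{f}=\rmi\nu H(f)+A(f)+uf_0+rZ_v(f),\qquad|\nu|\le1/h,\quad u\in[0,w],\quad r\in\{1,\dots,N\}.
\end{equation}
The form $H$ measures the energy of a pulse starting near time $0$, up to an error $O(h^{1+\gamma})$. The forms $A$ and $Z_v$ penalize the pulses which start earlier or later. Integration in $u$ will ensure that each pulse is counted once, and a Richardson extrapolation to $r=0$ will remove the effect of $Z_v$ on the pulse being measured.

The charge collected after time $b$ is restored by a Taylor expansion. Let $\calJ$ be the set of tuples $J=(j_1,\dots,j_p)$ of integers larger than $b$, the empty tuple included, such that
\begin{equation}\label{eq:J}
\sum_{i=1}^p(j_i/\ell-1)\le\beta .
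\end{equation}
We write $p=p(J)$ and $f_J=f_{j_1}\cdots f_{j_p}$. For $J\in\calJ$ we have $p\le\beta/\gamma$ and $j_i\le(1+\beta)\ell$, so the cardinality of $\calJ$ is $O(\ell^{\beta/\gamma})$. Each $J$ gets its own value of $v$. Put
\[
\sigma_{j,v}\eqdef\begin{cases}\rme^{-\kappa(j-s)}&\text{if }b<j\le v,\\1&\text{otherwise,}\end{cases}
\qquad\sigma_{J,v}\eqdef\prod_{i=1}^p\sigma_{j_i,v},
\]
let $v(J)$ minimize $\sigma_{J,v}^2\,\rme^{\lambda_0v}$ over $v\in\{b,j_1,\dots,j_p\}$, and put $\sigma_J\eqdef\sigma_{J,v(J)}$. With $\theta$ given by \eqref{eq:theta} and $v=v(J)$, let
\[
\Gamma(J,\nu,u,r)\eqdef\int f_0f_J\,\rme^{-\ps{\theta}{f}}\,\Pi(df).
\]
This is the quantity \eqref{eq:cum} for $j_0=0$.

Finally, let $K$ be a kernel such that $K^*$ is infinitely differentiable and even, with $\1_{[-1/2,1/2]}\le K^*\le\1_{[-1,1]}$. Put $K_h=h^{-1}K(\cdot/h)$ and
\begin{equation}\label{eq:inv}
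\mu_h(y)\eqdef\sum_{J\in\calJ}\sum_{r=1}^N\frac{(-1)^{r-1}}{2\pi}\binom Nr
\int_\rset\int_0^w\frac{(-\rmi\nu)^{p}}{p!}\,\Gamma(J,\nu,u,r)\,K^*(h\nu)\,\rme^{\rmi\nu y}\,du\,d\nu .
\end{equation}

From now on $C$ denotes a constant which may depend on $\lambda_0,\kappa,\beta,B,y_0,\gamma$ and $K$, but not on $h$, $n$ or the element of $\Theta$. We write $\alpha\lesssim\alpha'$ if $\alpha\le C\ell^C\alpha'$ for all $h\le1/C$.

\begin{theo}\label{theo:inv}
Under (H1)--(H3), $\|\mu_h-\mu\|\lesssim h^\beta$.
\end{theo}
\begin{proof}
See Appendix~\ref{app:inv}.
\end{proof}

To estimate $\mu_h$, let $\widehat M_I$ be the average of
\begin{equation}\label{eq:G}
G_{t,I}\eqdef\exp\Big(-\sum_j\theta_jQ_{t+j}\Big)\prod_{i\in I}Q_{t+j_i}
\end{equation}
over the integers $t$ such that $b\le t<n-\lceil(2+\beta)\ell\rceil$. Insert these averages in the right-hand side of \eqref{eq:cum}. Let $\widehat\Gamma(J,\nu,u,r)$ be the result if it is defined and has modulus at most $\ell\sigma_J$, and let it be $0$ otherwise. The estimator $\widehat\mu_n$ is given by \eqref{eq:inv} with $\widehat\Gamma$ in place of $\Gamma$ and
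\begin{equation}\label{eq:h}
h=n^{-1/d}.
\end{equation}
It depends on the model only through $\lambda_0$, $\kappa$ and $\beta$.

\section{Main results}\label{sec:main}

\begin{theo}\label{theo:upper}
For every $\epsilon>0$ there exists $\gamma\in(0,1)$ such that, for $n$ large enough,
\[
\sup_\Theta\E\|\widehat\mu_n-\mu\|^2\le n^{-2\beta/d+\epsilon}.
\]
\end{theo}
\begin{proof}
See Section~\ref{sec:error}.
\end{proof}

\begin{theo}\label{theo:lower}
There is a constant $B_\beta$, depending only on $\beta$, with the following property. Let $\lambda=\lambda_0$, $\epsilon>0$ and $\eta\in(0,1]$. For $n$ large enough, every estimator $\widetilde\mu$ based on $\{W(t),\,0\le t\le n\}$ and on the arrival times $\{T_k\}$ satisfies
\[
\E\|\widetilde\mu-\mu\|^2\ge n^{-2\beta/d-\epsilon}
\]
for some law of nonnegative pulses, vanishing on $(-\infty,0)$, such that
\begin{equation}\label{eq:sub}
y_0\le Y\le y_0+3,\qquad\int_t^\infty F\le\eta\,\rme^{-\kappa t}\quad(t\ge1),\qquad\sob{m}{\beta}\le B_\beta .
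\end{equation}
\end{theo}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Let $\mathcal R_n\eqdef\inf_{\widetilde\mu}\sup_\Theta\E\|\widetilde\mu-\mu\|^2$, where the estimators are based either on $Q_0,\dots,Q_{n-1}$ or on the complete observation of Theorem~\ref{theo:lower}. If $B\ge\max\{B_\beta,(y_0+3)\rme^\kappa\}$, then \eqref{eq:sub} implies (H2) and (H3). For both types of data we conclude that
\begin{equation}\label{eq:exponent}
\lim_{n\to\infty}\frac{\log\mathcal R_n}{\log n}=-\frac{2\beta}{2\beta+1+2a+2g(a,\beta)} .
\end{equation}

\begin{rema}\label{rem:m}
Suppose that $Y\ge y_0$ almost surely and that $\lambda\ge\lambda_1$ for a known $\lambda_1>0$. Put $\widehat\lambda=\max\{\lambda_1,\int_{y_0}^B\widehat\mu_n\}$ and $\widehat m=\widehat\mu_n\1_{[y_0,B]}/\widehat\lambda$. As $Y\le B$, we have $|\widehat\lambda-\lambda|\le\sqrt B\,\|\widehat\mu_n-\mu\|$, hence
\[
\|\widehat m-m\|_2\le\lambda_1^{-1}\big(1+\sqrt B\,\|m\|_2\big)\|\widehat\mu_n-\mu\| .
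\]
The lower bound is proved with $Y\ge y_0$ and $\lambda$ known. Therefore \eqref{eq:exponent} is also the minimax exponent for the density $m$ in $L^2(\rset)$ over this subclass.
\end{rema}

\begin{rema}
The ratio $a$ does not depend on the unit of time. Hence the exponent does not depend on the sampling period, which may be longer than both the decay time and the mean time between photons.
\end{rema}

\begin{rema}
For $a\le2$, the bandwidth \eqref{eq:h} is the one that \citet{ilhe} use for a known exponential shape. Their data are point values of $W$ and their loss is the uniform norm. Theorem~\ref{theo:lower} uses random shapes, so it does not apply to their model.
\end{rema}

\section{Decomposition of the error}\label{sec:error}

We write $\widehat\mu_n-\mu=(\mu_h-\mu)+(\widehat\mu_n-\mu_h)$. The first term is controlled by Theorem~\ref{theo:inv}. The second is controlled by the next proposition.

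\begin{propo}\label{prop:fluc}
Assume (H1)--(H3) and \eqref{eq:h}. Uniformly in $J\in\calJ$ and in $(\nu,u,r)$ as in \eqref{eq:theta},
\[
\E\big|\widehat\Gamma(J,\nu,u,r)-\Gamma(J,\nu,u,r)\big|^2\lesssim n^{-1}\sigma_J^2\,\rme^{\lambda_0(b+v(J)+16s)} .
\]
\end{propo}
\begin{proof}
See Appendix~\ref{app:fluc}.
\end{proof}

This bound explains the choice of $v(J)$. A larger $v$ shields more of the samples $Q_{j_i}$ from later pulses, which reduces $\sigma_{J,v}$. But it also discards more data, which costs the factor $\rme^{\lambda_0v}$. The next lemma bounds the cost of the best compromise.

\begin{lem}\label{lem:lp}
Let $p\ge0$ and $0=x_0\le x_1\le\dots\le x_p$ with $\sum_ix_i\le\beta$. For $0\le l\le p$, put
\[
V_l(x)\eqdef ax_l-2\sum_{i\le l}x_i+2(p-l).
\]
Then $\min_lV_l(x)\le2g$.
\end{lem}
\begin{proof}
If $a\le2$, then $V_p(x)\le(a-2)x_p\le0$. Let $a>2$ and $x^\circ\eqdef(\tau_i-1)_{1\le i\le k}$. By \eqref{eq:tau}, $V_1(x^\circ)=2\vartheta+2(k-1)=2g$, and
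\[
V_i(x^\circ)-V_{i-1}(x^\circ)=a(\tau_i-\tau_{i-1})-2\tau_i=0\qquad(2\le i\le k).
\]
Suppose that $V_l(x)>2g$ for every $l$. The case $l=0$ gives $p>g>k-1$, so $p\ge k$. Let $z=(x_{p-k+1},\dots,x_p)$. For $1\le i\le k$ we have $V_i(z)\ge V_{p-k+i}(x)>V_i(x^\circ)$, that is,
\[
(a-2)(z_i-x_i^\circ)>2\sum_{1\le l<i}(z_l-x_l^\circ).
\]
By induction $z_i>x_i^\circ$ for all $i$. Then $\sum_iz_i>\sum_ix_i^\circ=\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
By the Minkowski inequality, the Parseval identity and Proposition~\ref{prop:fluc},
\begin{equation}\label{eq:var}
\E\|\widehat\mu_n-\mu_h\|^2\lesssim\frac{w^2\rme^{\lambda_0(b+16s)}}{nh}\,\max_{J\in\calJ}\Big\{h^{-2p}\sigma_J^2\,\rme^{\lambda_0v(J)}\Big\}.
\end{equation}
The numerator is at most $Ch^{-a-(1+17a)\gamma}$. Fix $J$, sort its entries in increasing order, and put $x_i=j_i/\ell-1$. For $v=b$,
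\[
h^{-2p}\sigma_{J,v}^2\,\rme^{\lambda_0v}\le Ch^{-a-V_0(x)-a\gamma}.
\]
For $v=j_l$, we have $\sigma_{J,v}\le\prod_{1\le i\le l}\rme^{\kappa s}h^{1+x_i}$ and $\rme^{\lambda_0v}=h^{-a(1+x_l)}$. Moreover $\rme^{2p\kappa s}\le Ch^{-2\beta\gamma}$, because $p\le\beta/\gamma$. Thus
\[
h^{-2p}\sigma_{J,v}^2\,\rme^{\lambda_0v}\le Ch^{-a-V_l(x)-2\beta\gamma}.
\]
By \eqref{eq:J}, Lemma~\ref{lem:lp} and the definition of $v(J)$, the maximum in \eqref{eq:var} is at most $Ch^{-a-2g-(a+2\beta)\gamma}$. Since $n^{-1}h^{-1-2a-2g}=h^{2\beta}$, adding the bound of Theorem~\ref{theo:inv} gives
\[
\E\|\widehat\mu_n-\mu\|^2\lesssim h^{2\beta-(1+18a+2\beta)\gamma}.
\]
It remains to choose $\gamma$ with $(1+18a+2\beta)\gamma<\epsilon d$.
\end{proof}

The exponent depends on the tail only through its logarithmic decay rate.

\begin{coro}\label{coro:tails}
Let $\Phi:[0,\infty)\to[0,1]$ be nonincreasing, with $\Phi(1)>0$ and $-t^{-1}\log\Phi(t)\to\kappa\in[0,\infty]$ as $t\to\infty$. Replace $\rme^{-\kappa t}$ by $\Phi(t)$ in (H2), and let $B\ge\max\{B_\beta,(y_0+3)/\Phi(1)\}$.
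\begin{enumerate}
\item[(i)] If $\kappa=\infty$, then $\mathcal R_n=n^{-2\beta/(2\beta+1)+o(1)}$.
\item[(ii)] If $0<\kappa<\infty$, then \eqref{eq:exponent} holds.
\item[(iii)] If $\kappa=0$, then $\mathcal R_n=n^{o(1)}$, so no polynomial rate is attainable.
\end{enumerate}
\end{coro}
\begin{proof}
The map $a\mapsto d(a,\beta)$ is continuous on $(0,\infty)$. At $a=2$ this holds because $g=\beta(a-2)/2$ for $a$ slightly above $2$. The map tends to $2\beta+1$ at $0$ and to infinity at infinity.

If $0<\kappa'<\kappa$, then $\Phi(t)=O(\rme^{-\kappa't})$, so Theorem~\ref{theo:upper} applies with $\kappa'$ and a larger $B$. If $\kappa<\kappa'<\infty$, then $\eta\rme^{-\kappa't}\le B\Phi(t)$ for all $t$ when $\eta$ is small, so Theorem~\ref{theo:lower} applies with $\kappa'$. Letting $\kappa'\to\kappa$ gives (ii), the upper bound in (i) and the lower bound in (iii). The upper bound in (iii) is attained by the estimator $0$.

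For the lower bound in (i), take $F=Y\1_{[0,1]}$. The data are then a function of the arrival times and of a Poisson number of independent copies of $Y$, with mean $\lambda_0(n+1)$. The classical lower bound for density estimation therefore applies \citep[Chapter~2]{tsybakov}.
\end{proof}

\section{Examples --- Discussion}\label{sec:disc}

Case (i) of Corollary~\ref{coro:tails} covers pulses of bounded duration and pulses with Gaussian tails. For bounded energies, and above the threshold $y_0$, it shows that the exponent of \citet{mrst} can be reached without observing the endpoints of the busy periods. Case (ii) covers tails of the form $t^j\rme^{-\kappa t}$, produced by cascades of first-order filters. Case (iii) covers polynomial and stretched exponential tails. Table~\ref{tab:d} gives the exponent for $\beta=2$. For fixed $\beta$ and $a\to\infty$, \eqref{eq:g} gives $g\sim\sqrt{a\beta}$.

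\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$a$ & $1/2$ & $1$ & $2$ & $3$ & $4$ & $6$\\\hline
$k$ & $0$ & $0$ & $0$ & $1$ & $2$ & $3$\\\hline
$g$ & $0$ & $0$ & $0$ & $1$ & $4/3$ & $40/19$\\\hline
$\beta/d$ & $0.333$ & $0.286$ & $0.222$ & $0.154$ & $0.128$ & $0.094$\\\hline
\end{tabular}
\medskip
\caption{Exponent of the $L^2$ error for $\beta=2$. Direct observations give $0.4$.}\label{tab:d}
\end{table}

The proof of Theorem~\ref{theo:lower} explains the two extra terms in $d$. In the least favourable model, a photon carries information on the spectrum at resolution $h$ only if the interval of length about $\ell$ on each side of it is free of background arrivals. This has probability about $h^{2a}$, which accounts for the term $2a$. The term $2g$ comes from $k$ small charges collected at the delays $\tau_1\ell,\dots,\tau_k\ell$, which form a geometric progression. Each of them is much smaller than $h$. Yet their joint correlation with the main charge changes $m$ by $h^\beta$, and for $a>2$ later pulses hide this correlation better than they hide a direct change of $m$.

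The loss is due to the fluctuations of the shape. If $F(t)=Y\kappa\rme^{-\kappa t}$ exactly, every energy can be read from a jump of $W$. In the lower bound, the tails of all but a vanishing fraction of the pulses differ from an exponential by fluctuations of relative standard deviation $O(1/\log n)$, and this suffices to change the exponent.

Several questions are left open. We identify the exponent, but not the factor $n^{o(1)}$ or the rate near zero energy. The estimator uses $\lambda_0$, $\kappa$ and $\beta$. It is designed to attain the exponent, and we have not studied its behaviour for moderate $n$. Finally, as in \citet{mrst} and \citet{ilhe}, the model has no electronic noise. The lower bound remains true when independent noise is added, but our upper bound does not cover that case.

\appendix

\section{Proof of Theorem~\ref{theo:inv}}\label{app:inv}

Call a quantity \emph{negligible} if it is $O(h^c)$ for every $c>0$, uniformly over $\Theta$. Since $w\ge h^{-\gamma^2/2}$, the number $\rme^{-wy_0/4}$ is negligible. Since $K$ is a Schwartz function, so is $\sup_{z\le y_0/2}\|K_h^{(p)}(\cdot-z)\|$ for each $p$. For arbitrary $z$, this norm is at most $Ch^{-p-1/2}$.

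We use the three identities
\begin{gather*}
\int_0^wf_0\,\rme^{-A(f)-uf_0}\,du=\rme^{-A(f)}(1-\rme^{-wf_0})\eqdef\chi(f),\\
\sum_{r=1}^N(-1)^{r-1}\binom Nr\rme^{-rz}=1-(1-\rme^{-z})^N,\\
\frac1{2\pi}\int(-\rmi\nu)^pK^*(h\nu)\rme^{\rmi\nu z}\,d\nu=(-1)^pK_h^{(p)}(z).
\end{gather*}
As $\int f_0\,\Pi(df)\le\lambda_0B$, Fubini's theorem applies to \eqref{eq:inv}. Since $\chi(f^t)=0$ for $t>0$, it gives
\begin{equation}\label{eq:muh}
\mu_h(y)=\lambda\sum_{t\le0}\E\big[\chi(f^t)\,S_y(f^t)\big],
\end{equation}
where
\[
S_y(f)\eqdef\sum_{J\in\calJ}\frac{(-1)^p}{p!}\,f_J\,K_h^{(p)}(y-H(f))\,\Big\{1-\big(1-\rme^{-Z_{v(J)}(f)}\big)^N\Big\}.
\]
The factor in braces lies in $[0,1]$. For $t\le0$, \eqref{eq:trace} yields
\begin{equation}\label{eq:RZ}
R_t\eqdef\sum_{j>b}f_j^t\le B_1h^{1+\gamma},\qquad Z_v(f^t)\le B_1v\,w^{-1}\rme^{\kappa t}.
\end{equation}
The sum of $f^t_J$ over all $p$-tuples of integers larger than $b$ is $R_t^p$.

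\medskip\noindent\textbf{The terms $t<-s$.}
We have $\chi(f^t)\le wf_0^t\,\rme^{-A(f^t)}$ and $\sum_tf_0^t\le B$. If $H(f^t)\le y_0/2$, the norm of $y\mapsto S_y(f^t)$ is negligible. Otherwise, for small $h$,
\[
A(f^t)\ge w\Big(H(f^t)-\sum_{j\ge0}f_j^t\Big)\ge w(y_0/2-B_1w^{-2})\ge wy_0/4,
\]
so $\rme^{-A(f^t)}$ is negligible. The total contribution of these terms to \eqref{eq:muh} thus has a negligible norm.

\medskip\noindent\textbf{The terms $-s\le t\le0$.}
Here $H(f^t)=Y-R_t$. Put $P=\lfloor\beta/\gamma\rfloor$ and $\varrho_h(y)=h^{-1}(1+y^2/h^2)^{-1}$. For $p\le P+1$ and $0\le z\le B_1h$,
\[
|K_h^{(p)}(y-Y+z)|\le Ch^{-p}\varrho_h(y-Y).
\]
Since $\gamma(P+1)>\beta$, Taylor's formula and \eqref{eq:RZ} give
\[
\Big|K_h(y-Y)-\sum_{p=0}^P\frac{(-R_t)^p}{p!}K_h^{(p)}(y-H(f^t))\Big|\le Ch^\beta\varrho_h(y-Y).
\]
Expand $R_t^p$ as a sum of products $f_J^t$. A $p$-tuple outside $\calJ$ satisfies $\sum_ij_i>(p+\beta)\ell$, so the sum of $f^t_J$ over these tuples is at most
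\[
B_1^p\sum_{j>(p+\beta)\ell}j^{p-1}\rme^{-\kappa j}\lesssim h^{p+\beta}.
\]
The sum over the $p$-tuples in $\calJ$ is at most $R_t^p\le Ch^p$. For these, \eqref{eq:RZ} and the choice of $N$ give $(1-\rme^{-Z_{v(J)}(f^t)})^N\lesssim w^{-N}\le h^\beta$. Altogether,
\begin{equation}\label{eq:S}
|S_y(f^t)-K_h(y-Y)|\lesssim h^\beta\varrho_h(y-Y).
\end{equation}

Put $Y_j=\sum_{i\le j}f_i^0$, so that $Y_{-1}=0$. As $s\le b$, we have $\chi(f^t)=\rme^{-wY_{-t-1}}-\rme^{-wY_{-t}}$ for $-s\le t\le0$. These nonnegative terms telescope:
\[
\sum_{t=-s}^0\chi(f^t)=1-\rme^{-wY_s}\le1 .
\]
By \eqref{eq:S}, the contribution of these $t$ to \eqref{eq:muh} equals
\[
\lambda\,K_h*m(y)-\lambda\,\E\big[\rme^{-wY_s}K_h(y-Y)\big]
\]
up to an error $\lesssim h^\beta\varrho_h*m(y)$, and $\|\varrho_h*m\|_2\le\pi\|m\|_2\le C$. The second term has a negligible norm, because either $Y\le y_0/2$ or $Y_s\ge Y-B_1w^{-2}\ge y_0/4$. Finally $K^*(h\nu)=1$ for $|\nu|\le1/(2h)$, so (H3) gives $\|K_h*m-m\|_2\le Ch^\beta$. \qed

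\section{Proof of Proposition~\ref{prop:fluc}}\label{app:fluc}

Fix $J,\nu,u,r$. Write $v=v(J)$, $j_0=0$, $\sigma_i=\sigma_{j_i,v}$ and $\sigma_I=\prod_{i\in I}\sigma_i$. Thus $\sigma_0=1$ and $\sigma_{\{0,\dots,p\}}=\sigma_J$. By \eqref{eq:h}, $\ell$ is proportional to $\log n$. Hence $v\le C\log n$, $|\theta_j|\le n^C$ and $\sigma_I\ge n^{-C}$.

\medskip\noindent\textbf{Bound for the moments.}
For $0\le i\le p$ and each integer $1\le c\le2p+2$, we claim that
\begin{equation}\label{eq:scale}
\int(f_{j_i}/\sigma_i)^c\,\rme^{-\re\ps{\theta}{f}}\,\Pi(df)\le C .
\end{equation}
If $\sigma_i=1$, this follows from \eqref{eq:trace} by summing a geometric series. Otherwise $b<j_i\le v$. For $t\le s$ we have $f^t_{j_i}/\sigma_i\le B_1\rme^{-\kappa(s-t)}$, which gives a geometric series again. For $t>j_i$ the integrand vanishes at $f^t$. For $s<t\le j_i$, we use $\re\ps{\theta}{f}\ge Z_v(f)\ge wf_{j_i}/\sigma_i$ and $z^c\rme^{-wz}\le C/w$. These terms contribute at most $C\ell/w\le C$, and \eqref{eq:scale} follows.

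A product of $c$ nonnegative numbers is at most the sum of their $c$-th powers. Apply \eqref{eq:mom} and \eqref{eq:scale}, first to $\theta$, and then to $2\re\theta$ with every index repeated twice. We obtain
\begin{equation}\label{eq:bounds}
|\Gamma_I|\le C\sigma_I,\qquad|M_I|\le C\sigma_I|M_\emptyset|,\qquad\E|G_{0,I}|^2\le C\sigma_I^2\,\E\big[\rme^{-2\re\ps{\theta}{Q}}\big].
\end{equation}
Since $|z|^2-1=2\re(z-1)+|1-z|^2$, the first formula in \eqref{eq:mom} also gives
\begin{equation}\label{eq:ratio}
\E\big[\rme^{-2\re\ps{\theta}{Q}}\big]=|M_\emptyset|^2\exp\Big(\lambda\sum_t\E D_t^2\Big),\qquad D_t\eqdef\big|1-\rme^{-\ps{\theta}{f^t}}\big| .
\end{equation}

\medskip\noindent\textbf{Bound for $\sum_t\E D_t^2$.}
We always have $D_t\le\min(2,|\ps{\theta}{f^t}|)$, and $D_t=0$ for $t>v$.

Let $t\in[-b,-s]\cup[s,v-s]$. By \eqref{eq:trace}, all but at most $B_1\rme^{-\kappa s}$ of the charge of $f^t$ lies in the range of summation of $A$ or of $Z_v$. Hence $\re\ps{\theta}{f^t}\ge w(Y-B_1w^{-2})$. By the Cauchy--Schwarz inequality, $\PP(Y\le w^{-1/2})\le\|m\|_2\,w^{-1/4}$. It follows that $\E D_t^2\le1+Cw^{-1/4}$, and these $t$ contribute at most $b+v+C$.

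Let $t=-b-s-i$ with $i\ge1$. By \eqref{eq:trace} and \eqref{eq:RZ},
\[
|\ps{\theta}{f^t}|\le h^{-1}B_1\rme^{-\kappa(b+i)}+wB_1\rme^{-\kappa(s+i)}+NB_1vw^{-1}\rme^{-\kappa i}\le C\rme^{-\kappa i},
\]
so these $t$ contribute at most $C$.

There remain at most $4s$ values of $t$, each contributing at most $4$. Therefore
\begin{equation}\label{eq:D}
\sum_t\E D_t^2\le b+v+16s+C .
\end{equation}
The same estimates give $\sum_t\E D_t\le C\ell$, hence $|M_\emptyset|\ge n^{-C}$.

\medskip\noindent\textbf{Bound for the empirical averages.}
Let $L=\lceil\log^2n\rceil$. Define $G'_{t,I}$ as in \eqref{eq:G}, keeping only the photons which arrive after time $t-L$. For large $n$ it depends only on the photons arriving in $(t-L,t+L)$, so the stationary sequence $(G'_{t,I})_t$ is $2L$-dependent.

By \eqref{eq:trace} and by \eqref{eq:mom} with $\theta=0$, each $Q_j$ has bounded moments of every fixed order. For the same reason, the charge removed from $Q_{t+j}$, $j\ge-b$, has $L^4$ norm at most $C\rme^{-\kappa(L-b)}$. Since $\re\theta_j\ge0$ and $|\theta_j|\le n^C$, the mean value theorem and H\"older's inequality give
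\[
\E|G_{t,I}-G'_{t,I}|^2\le n^C\rme^{-2\kappa L}.
\]
The average $\widehat M_I$ has at least $n/2$ terms, so
\[
\E|\widehat M_I-M_I|^2\le CLn^{-1}\,\E|G_{0,I}|^2+n^C\rme^{-2\kappa L}.
\]
Put $\Delta\eqdef\sum_I|\widehat M_I-M_I|/(\sigma_I|M_\emptyset|)$, the sum including $I=\emptyset$. From \eqref{eq:bounds}, \eqref{eq:ratio}, \eqref{eq:D} and $\sigma_I|M_\emptyset|\ge n^{-C}$, we get
\begin{equation}\label{eq:Delta}
\E\Delta^2\lesssim n^{-1}\rme^{\lambda_0(b+v+16s)} .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
After division by $\sigma_J$, the right-hand side of \eqref{eq:cum} is a fixed polynomial in the ratios $M_I/(\sigma_IM_\emptyset)$, and these are bounded by \eqref{eq:bounds}. If $\Delta\le1/2$, then $|\widehat M_\emptyset|\ge|M_\emptyset|/2$ and each empirical ratio is within $C\Delta$ of the true one. The plug-in value is then within $C\sigma_J\Delta$ of $\Gamma$, and it is not truncated when $n$ is large. If $\Delta>1/2$, then $|\widehat\Gamma-\Gamma|\le(\ell+C)\sigma_J$. In both cases $|\widehat\Gamma-\Gamma|\le C\ell\sigma_J\Delta$, and \eqref{eq:Delta} completes the proof. \qed

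\section{Proof of Theorem~\ref{theo:lower}}\label{app:lower}

In this appendix $n$ is large, and constants may also depend on $\eta$ and on the fixed functions chosen below. Fix $\gamma\in(0,1)$ and redefine
\[
h\eqdef n^{-1/(d-(2a+1)\gamma)},\qquad\ell\eqdef\kappa^{-1}\log(1/h),\qquad N\eqdef\lceil d/\gamma\rceil .
\]
Put $\varepsilon_n=1/\log n$, $L=\lceil\log^2n\rceil$ and $\eta_1=\eta/(2k+2)$. With $k$ and $\tau_i$ as in Section~\ref{sec:hyp}, let
\[
t_*=(1-\gamma)\ell,\quad\delta_*=\eta_1\rme^{-\kappa(t_*+1)},\qquad t_i=\tau_i\ell,\quad\delta_i=\eta_1\rme^{-\kappa(t_i+1)}\quad(1\le i\le k).
\]
The points of $\mathcal D\eqdef\{0,t_*,t_1,\dots,t_k\}$ lie in $[0,L-1]$, at mutual distances at least $1$. Let $\rho=h^\beta$ if $k=0$ and $\rho=1$ otherwise. By \eqref{eq:tau}, in both cases
\begin{equation}\label{eq:prod}
\rho\,\delta_1\cdots\delta_k\asymp h^{\beta+k},\qquad\delta_1+\dots+\delta_k=o(h).
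\end{equation}

\medskip\noindent\textbf{The pulses.}
Let $\varphi$ be a smooth density with compact support in $(0,1)$. Let $p_0$ be a smooth density supported in $[y_0,y_0+2]$, with $p_0\ge1/2$ on $[y_0+1/2,y_0+3/2]$. We take for $p_0$ a translate of a fixed function, and put $B_\beta=\sob{p_0}{\beta}+1$. Let $\Psi\ne0$ be smooth and supported in $[1/3,2/3]$, and such that $\psi\eqdef\Psi^{(N)}$ satisfies $|\psi|\le1/4$. For $\omega\in\{-1,1\}^{\lfloor1/h\rfloor}$, put
\[
\psi_l(u)=\psi\Big(\frac{u-y_0-1/2}{h}-l+1\Big),\qquad\xi_\omega=\sum_l\omega_l\psi_l .
\]
Then $|\rho\xi_\omega|\le p_0/2$ and $\int\xi_\omega=0$. The pulse law indexed by $\omega$ is a mixture of two types.

With probability $1-\varepsilon_n$, the photon is a \emph{background} photon, and for $t\ge0$
\[
F(t)=U\varphi(t)+\eta_1\kappa\big\{\rme^{-\kappa t}+\varepsilon_nX(t)\1_{[0,L]}(t)\1_{\mathcal A}\big\}.
\]
Here $U$ has density $p_0$, $X(t)=\int_t^\infty\rme^{-\kappa u}\,d\mathsf B_u$ for an independent Brownian motion $\mathsf B$, and $\mathcal A$ is the event that $\varepsilon_n|X(t)|\le\rme^{-\kappa t}$ on $[0,L]$. The process $X$ is distributed as $t\mapsto\mathsf B(\rme^{-2\kappa t}/(2\kappa))$. The reflection principle, applied on each unit interval, gives
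\begin{equation}\label{eq:A}
\PP(\mathcal A^c)\le CL\exp(-C^{-1}\log^2n).
\end{equation}

With probability $\varepsilon_n$, the photon is a \emph{signal} photon, and
\[
F(t)=(U-\delta_*V)\varphi(t)+\delta_*V\varphi(t-t_*)+\sum_{i=1}^k\delta_i(1+S_i)\varphi(t-t_i).
\]
Here $V$ has density $\varphi$ and is independent of $(U,S)$, whose density on $\rset\times\{-1,1\}^k$ is
\[
2^{-k}\{p_0(u)+\rho\,\xi_\omega(u)\,s_1\cdots s_k\}.
\]
Empty products are equal to $1$. We write this pulse as $\sum_{x\in\mathcal D}z_x\varphi(\cdot-x)$. Pulses of both types are nonnegative and satisfy the first two conditions in \eqref{eq:sub}.

\medskip\noindent\textbf{The energy densities.}
A signal photon has energy $U+\sum_i\delta_i(1+S_i)$. The energy density of the mixture is therefore $m_\omega=\bar m+\varepsilon_n\sum_l\omega_l\zeta_l$, where $\bar m$ is a mixture of translates of $p_0$ which does not depend on $\omega$, and
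\[
\zeta_l=\rho\,2^{-k}\sum_{s\in\{-1,1\}^k}s_1\cdots s_k\,\psi_l\Big(\cdot-\sum_i\delta_i(1+s_i)\Big)=(-1)^k\rho\,\delta_1\cdots\delta_k\;\psi_l^{(k)}*\upsilon .
\]
Here $\upsilon$ is the convolution of the uniform laws on the intervals $[0,2\delta_i]$. By \eqref{eq:prod}, the $\zeta_l$ have disjoint supports, contained in $[y_0,\infty)$, and $\|\zeta_l\|^2\asymp h^{2\beta+1}$.

The bound $\sob{\xi_\omega}{c}=O(h^{-c})$ is immediate for integers $c\ge0$, and follows for real $c$ by H\"older's inequality. With $c=\beta+k$ it gives $\sob{\sum_l\omega_l\zeta_l}{\beta}\le C$. Hence $\sob{m_\omega}{\beta}\le B_\beta$, and \eqref{eq:sub} holds.

Let $\PP_\omega$ be the law of the observations. We shall prove that
\begin{equation}\label{eq:TV}
\mathrm{TV}(\PP_\omega,\PP_{\omega'})\le1/2\quad\text{whenever $\omega$ and $\omega'$ differ in one coordinate.}
\end{equation}
By Assouad's lemma \citep[Theorem~2.12]{tsybakov}, any estimator of $\omega$ then gets on average at least $\lfloor1/h\rfloor/4$ coordinates wrong, for some $\omega$. Apply this to the signs of the scalar products of $\widetilde\mu-\lambda_0\bar m$ with the $\zeta_l$. By Bessel's inequality, each wrong sign contributes at least $\lambda_0^2\varepsilon_n^2\|\zeta_l\|^2$ to the loss. Thus
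\[
\max_\omega\E_\omega\|\widetilde\mu-\lambda_0m_\omega\|^2\ge C^{-1}\varepsilon_n^2h^{2\beta},
\]
which proves the theorem when $\gamma$ is small enough.

It remains to show \eqref{eq:TV}. Fix $\omega$ and $\omega'$ differing in coordinate $l$. We first delete the factor $\1_{\mathcal A}$ from all background pulses. By \eqref{eq:A}, this changes each of the two laws by at most $\lambda_0(n+L)\PP(\mathcal A^c)=o(1)$ in total variation. We then condition on the arrival times and types of all photons, whose law does not depend on $\omega$. The two types form independent Poisson processes, and the background has intensity $\lambda'=\lambda_0(1-\varepsilon_n)$.

\medskip\noindent\textbf{The noise created by the background.}
For $x\in\rset$, let $x^-$ be the last background arrival not later than $x$. Put $c_1=\|\rme^{\kappa\cdot}\varphi'\|_2$, $c_0=\eta_1\kappa/c_1$ and
\[
\sigma(x)\eqdef c_0\,\varepsilon_n\,\rme^{-\kappa(x-x^-)}\,\1\{x-x^-\le L-1\}.
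\]
We claim that, for finitely many points $x_j$ at mutual distances at least $1$, the sum of the background pulses can be written as
\begin{equation}\label{eq:noise}
\sum_j\sigma(x_j)\,\mathsf G_j\,\varphi(\cdot-x_j)+W',
\end{equation}
where the $\mathsf G_j$ are independent standard normal variables, independent of $W'$.

To see this, put $e_y(u)=-c_1^{-1}\rme^{\kappa(u-y)}\varphi'(u-y)$ for $y\ge0$. These functions have norm $1$ in $L^2$, and have disjoint supports when the values of $y$ are at least $1$ apart. Moreover
\[
\mathrm{Cov}\Big(X(t),\int e_y\,d\mathsf B\Big)=\int_t^\infty\rme^{-\kappa u}e_y(u)\,du=c_1^{-1}\rme^{-\kappa y}\varphi(t-y).
\]
For each $j$ with $\sigma(x_j)>0$, take $\mathsf G_j=\int e_y\,d\mathsf B$, where $y=x_j-x_j^-$ and $\mathsf B$ belongs to the photon arriving at $x_j^-$. Gaussian regression of the processes $X$ on these variables gives \eqref{eq:noise}. The cutoff at $L$ does not affect the regression terms, because $y+1\le L$.

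\medskip\noindent\textbf{Reduction to one photon.}
Let $\mathsf H$ be the Hellinger distance, $\mathsf H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. We use the following standard facts. One has $\mathrm{TV}\le\mathsf H$ and $\mathsf H^2\le\int|dP-dP'|$. The quantity $\mathsf H^2$ is subadditive over products, and does not increase under a Markov kernel.

For a signal photon arriving at $T$, let $\mathsf H_T$ be the distance between the conditional laws, under $\omega$ and $\omega'$, of the vector
\[
O^T=\big(z_x+\sigma(T+x)\mathsf G_x\big)_{x\in\mathcal D},
\]
where the $\mathsf G_x$ are independent standard normal variables, independent of the pulse.

Only the signal photons arriving in $[-L,n]$ affect $W$ on $[0,n]$. The mean number of signal arrivals in an interval of length $2L$ is $o(L)$. By the Chernoff bound and a union bound, with probability $1-o(1)$ no subinterval of $[-L,n]$ of length $L$ contains more than $L$ of them. On this event, split these photons into $L$ classes according to their rank modulo $L$. Two photons of the same class are more than $L$ apart. The points $T+x$, with $T$ in one class and $x\in\mathcal D$, are therefore at mutual distances at least $1$.

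Now change $\omega$ into $\omega'$ one class at a time. In each step, \eqref{eq:noise} expresses $W$ as a function of the independent vectors $O^T$ of that class and of an independent remainder whose law does not change. The squared Hellinger distance of the step is thus at most the sum of the $\mathsf H_T^2$ over the class. By the triangle and Cauchy--Schwarz inequalities, the squared distance between the two conditional laws of $W$ on $[0,n]$ is at most $L\sum_T\mathsf H_T^2$. The background is stationary and independent of the signal arrivals. Taking expectations therefore gives
\begin{equation}\label{eq:red}
\mathrm{TV}(\PP_\omega,\PP_{\omega'})\le o(1)+\big\{\lambda_0L(n+L)\,\E\mathsf H_0^2\big\}^{1/2},
\end{equation}
where $\mathsf H_0$ refers to a signal photon placed at time $0$ and the expectation is over the background arrivals. We write $O=O^0$ and distinguish two cases.

\medskip\noindent\textbf{First case: there is a background arrival in $[-t_*,t_*]$.}
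Then $\sigma(0)$ or $\sigma(t_*)$ is at least $\sigma_*\eqdef c_0\varepsilon_nh^{1-\gamma}$. The distance can only increase if we reveal $S$, reduce that noise level to $\sigma_*$, and remove all the other noise. It then suffices to consider $(S,O_0,O_{t_*})$. Given $U=u$ and $S$, the pair $(O_0,O_{t_*})$ has density $\phi(o_1-u,o_2)$, where $\phi(o_1,o_2)$ is one of
\[
\delta_*^{-1}\varphi(o_2/\delta_*)\,\mathcal N_{\sigma_*}(o_1+o_2),\qquad\delta_*^{-1}\varphi(-o_1/\delta_*)\,\mathcal N_{\sigma_*}(o_1+o_2),
\]
and $\mathcal N_\sigma$ is the centred normal density with variance $\sigma^2$. Since $\sigma_*\le\delta_*$, both functions satisfy $\|\partial_1^N\phi\|_1\le C\sigma_*^{-N}$. Recall that $\psi=\Psi^{(N)}$. Integrating by parts $N$ times, we get
\begin{equation}\label{eq:case1}
\mathsf H_0^2\le2\iint\Big|\int\psi_l(u)\,\phi(o_1-u,o_2)\,du\Big|\,do_1\,do_2\le C(h/\sigma_*)^N\lesssim h^{\gamma N}\le h^d .
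\end{equation}

\medskip\noindent\textbf{Second case: there is no background arrival in $[-t_*,t_*]$.}
Since $\varepsilon_n\ell$ is bounded, this event has probability
\begin{equation}\label{eq:quiet}
\rme^{-2\lambda't_*}\le Ch^{2a(1-\gamma)} .
\end{equation}
We reveal $U$. The pair $(O_0,O_{t_*})$ is a function of $U$ and of independent variables whose law does not depend on $\omega$, so it can be discarded. Let $\mathbb Q$ be the law under which $U$ has density $p_0$ and the $S_i$ are independent symmetric signs, independent of $U$. Under $\omega$, the density of $(U,O_{t_1},\dots,O_{t_k})$ with respect to its law under $\mathbb Q$ is
\[
1+\rho\,\frac{\xi_\omega(U)}{p_0(U)}\prod_{i=1}^k\E_{\mathbb Q}[S_i\mid O_{t_i}]\ \ge\ \frac12 .
\]
If $\sigma(t_i)>0$, then $\E_{\mathbb Q}[S_i\mid O_{t_i}]=\tanh\{\delta_i(O_{t_i}-\delta_i)/\sigma(t_i)^2\}$. In all cases its second moment is at most $\min\{1,2\delta_i^2/\sigma(t_i)^2\}$. As $\int\psi_l^2/p_0\le h$, independence under $\mathbb Q$ gives
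\begin{equation}\label{eq:case2}
\mathsf H_0^2\le2\rho^2h\prod_{i=1}^k\min\{1,2\delta_i^2/\sigma(t_i)^2\}.
\end{equation}
If $k=0$, the right-hand side is $2h^{1+2\beta}$, and $g=0$.

If $k\ge1$, put $t_0=\ell$. Let $u_i$ be the last background arrival in $(t_{i-1},t_i]$, with $u_i=0$ if there is none. The $i$-th factor in \eqref{eq:case2} is at most $C\varepsilon_n^{-2}\rme^{-2\kappa u_i}$. The $u_i$ are independent of each other and, since $t_*<t_0$, of the event defining the present case. As $\lambda'\to\lambda_0>2\kappa$,
\begin{align*}
\E\,\rme^{-2\kappa u_i}&=\rme^{-\lambda'(t_i-t_{i-1})}+\int_0^{t_i-t_{i-1}}\lambda'\rme^{-\lambda'x-2\kappa(t_i-x)}\,dx\\
&\le C\big(h^{a(\tau_i-\tau_{i-1})}+h^{2\tau_i}\big)\le Ch^{a(\tau_i-\tau_{i-1})},
\end{align*}
by the inequality in \eqref{eq:tau2}. By the identity in \eqref{eq:tau2}, the product of these bounds is $Ch^{2\beta+2g}$.

For every $k$, \eqref{eq:quiet} and \eqref{eq:case2} now show that the second case contributes $\lesssim h^{2a(1-\gamma)+1+2\beta+2g}=h^{d-2a\gamma}$ to $\E\mathsf H_0^2$. Together with \eqref{eq:case1} and the definition of $h$, this gives
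\[
n\,\E\mathsf H_0^2\lesssim n\,h^{d-2a\gamma}=h^{\gamma}.
\]
The right-hand side of \eqref{eq:red} therefore tends to $0$, uniformly in $\omega$ and $l$. This proves \eqref{eq:TV} and the theorem. \qed

\end{document}
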